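\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\operatorname{h}}\newcommand{\wh}{\widehat{\operatorname{h}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\nRes}{\widetilde{\operatorname{Res}}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Sharp arithmetic Nullstellens\"atze over a variety]
{Local factors of resultants and sharp arithmetic Nullstellens\"atze over a variety}
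\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an arithmetic Nullstellensatz for any number of polynomials on an
arbitrary equidimensional affine variety $V$. For more than $r=\dim(V)$
polynomials of degree $d$, the degree bound has the optimal order
$d^r\deg(V)$, in place of the $d^{r+1}\deg(V)$ of D'Andrea, Krick and Sombra.
At the same time, the constant in the B\'ezout identity satisfies a sharp
Hadamard-type inequality with no error term, and the error term for the other
coefficients drops from order $d^{r+1}$ to order $d^r\log d$. The main tool
is a factorization of the resultant of a cycle near a point.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In 1926, Grete Hermann showed that the polynomials in Hilbert's
Nullstellensatz can be chosen of explicitly bounded degree \cite{Her26}. Over
the integers one also wants their coefficients to be small. In this text we
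show that, on any variety, the two requirements can be met simultaneously in
an essentially optimal way.

Let $V\subset\A^n(\ov\Q)$ be a variety over $\Q$ of pure dimension $r$, and
let $f_1,\dots,f_s\in\Z[x_1,\dots,x_n]\setminus\Z$ have no common zero in
$V$. By a \emph{B\'ezout identity} we mean a relation
\[
\alpha=g_1f_1+\dots+g_sf_s\quad\text{on }V
\]
with $\alpha\in\Z\setminus\{0\}$ and $g_i\in\Z[x_1,\dots,x_n]$. We write
$\h(f)$ for the logarithm of the largest modulus of a coefficient of $f$, and
$\deg(V)$, $\wh(V)$ for the degree and the canonical height of the closure
$\ov V\subset\P^n$, as in \cite[\S2.3]{DKS13}.

Suppose for a moment that the $f_j$ have degree $d$ and height at most $h$.
If heights are disregarded, degree $2d^r\deg(V)$ suffices, by work of
Brownawell, Koll\'ar and Jelonek \cite{Bro87,Kol88,Jel05}; see
\cite{LMSZ26} for a recent refinement in the Cohen--Macaulay case. For
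$V=\A^n$, heights were bounded by Philippon \cite{Phi91}, by Berenstein and
Yger \cite{BY91}, and then by Krick, Pardo and Sombra \cite{KPS01}, who
obtained degree $4nd^n$ and height $4n(n+1)d^n(h+\log s+(n+7)\log(n+1)d)$.
Arbitrary varieties were treated by D'Andrea, Krick and Sombra. If
$s\le r+1$ and $d_j=\deg(f_j)$, then \cite[Thm.~0.1]{DKS13} gives a B\'ezout
identity with $\deg(g_if_i)\le d_1\cdots d_s\deg(V)$ and
\[
\h(\alpha),\ \h(g_i)+\h(f_i)\le d_1\cdots d_s\Big(\wh(V)+\deg(V)
\Big(\sum_{j}\frac{\h(f_j)}{d_j}+(4r+8)\log(n+3)\Big)\Big).
\]
For $s=r+1$, this degree exceeds the geometric bound by a factor of order
$d$, and the error term dominates the contribution of the $\h(f_j)$ unless
$h$ has at least the order of $d$. For $s>r+1$, all the heights but one are
replaced by their maximum \cite[Cor.~4.38]{DKS13}.

Our main result removes these three losses. Let $s$ be arbitrary, order the
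degrees as $d_1\ge\dots\ge d_s$, put $d_j=1$ for $j>s$, and set
\[
D=d_1\cdots d_{r+1},\qquad N=d_1\cdots d_r\deg(V),\qquad
\sigma=\frac1{d_1}+\dots+\frac1{d_{r+1}}.
\]
Let $\|f\|$ be the maximum of $|f|$ on the closed unit polydisc, and define
\[
\cB=D\Big(\wh(V)+\deg(V)\max_t\sum_{j=1}^st_j\log\|f_j\|\Big),
\]
where $t$ ranges over the real vectors with
$0\le t_j\le1/\max\{d_j,d_{r+1}\}$ and $\sum_jt_j\le\sigma$. For $s\le r+1$
the maximum is $\sum_j\log\|f_j\|/d_j$. For more than $r$ polynomials of
degree $d$, it is $1/d$ times the sum of the $r+1$ largest $\log\|f_j\|$.

\begin{theorem}\label{main}
Let $r\ge1$. There is a B\'ezout identity on $V$ with
\begin{itemize}
\item $\deg(g_i)\le21N+2n\deg(V)$,
\item $\h(\alpha)\le\cB$,
\item $\log\|g_i\|+\log\|f_i\|\le\cB+c\,n^3N\log(2nsN)$,
\end{itemize}
where $c$ is an effective absolute constant.
\end{theorem}

Recall that $\h(f)\le\log\|f\|\le\h(f)+\log\binom{n+\deg(f)}{n}$. So for
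$s>r$ polynomials of degree $d$ and height at most $h$, and for fixed $n$, we
get $\deg(g_i)\le(21d^r+2n)\deg(V)$ and
\[
\h(\alpha),\h(g_i)\le d^{r+1}\wh(V)+(r+1)d^r\deg(V)\,h
+O\big(d^r\deg(V)\log(sd\deg(V))\big).
\]
Here the order of the degree is optimal (Example~\ref{exdeg}). The bound for
$\h(\alpha)$ cannot be lowered by any positive constant
(Proposition~\ref{sharp}), and the third bound of the theorem needs an error
term of order $N$ (Example~\ref{exerr}). We do not claim that the constant
$21$, the term $2n\deg(V)$ or the factor $n^3\log(2nsN)$ are optimal.

If the degree bound of \cite{DKS13} is kept, all constants become explicit.

\begin{theorem}\label{explicit}
Let $r\ge0$. There is a B\'ezout identity on $V$ with
\begin{itemize}
\item $\deg(g_if_i)\le D\deg(V)$,
\item $\h(\alpha)\le\cB$,
\item $\log\|g_i\|+\log\|f_i\|\le\cB+\sigma D\deg(V)\log(4(s+1)(n+1))$.
\end{itemize}
\end{theorem}

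This contains \cite[Thm.~0.1]{DKS13} for all values of the parameters, since
$\log\|f_j\|\le\h(f_j)+d_j\log(n+1)$ and $4(s+1)(n+1)^2\le(n+3)^4$ when
$s\le r+1$.

Theorem~\ref{explicit} comes from the leading term of a perturbed resultant.
Its proof combines Canny's perturbation \cite{Can90}, the intersection
algorithm of St\"uckrad and Vogel \cite{SV82}, and Jelonek's idea of reading
a B\'ezout identity off a relation of algebraic dependence. That relation is
an equation of $V$ of degree $D\deg(V)$, a nonlinear version of the Chow
equations studied in \cite{Kol99}. The key to Theorem~\ref{main} is that,
near any point, a resultant of $V$ is a unit times a norm over only $\deg(V)$
points. Hence the relation is locally a combination of equations of degree
$O(N)$ and controlled height, whatever the singularities of $V$. We glue the
resulting local identities at each place of $\Q$ and combine the places by
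rounding.

Section 1 collects what we need on resultants, and Section 2 proves
Theorem~\ref{explicit} and the lower bounds. The local identities are
constructed in Section 3, and Theorem~\ref{main} is deduced in Section 4.

\section{Resultants and heights of projective cycles}

We use coordinates $X_0,\dots,X_n$ on $\P^n$ and write $|\xi|=\max_l|\xi_l|$.

\subsection{Operations on resultants}
Let $Y$ be an effective cycle of $\P^n_\Q$ of pure dimension $k$. Its
resultant $\Res(Y)(U_0,\dots,U_k)$ is a primitive integer polynomial, defined
up to sign, in the coefficients of general forms $U_j$ of degrees $e_j\ge1$.
These degrees will be clear from the arguments. We use the following facts
from \cite[\S\S1.3--1.4]{DKS13}.
\begin{enumerate}
\item[(R1)] $\Res(Y)$ is multiplicative in $Y$, irreducible if $Y$ is an
irreducible variety, and independent of the order of the arguments. It is
homogeneous of degree $\deg(Y)\prod_{l\ne j}e_l$ in $U_j$, and it vanishes
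exactly when the forms have a common zero on $Y$.
\item[(R2)] If a form $F$ over $\Q$ vanishes on no component of $Y$, then
$\Res(Y)(F,\cdot)$ is a non-zero rational multiple of $\Res(Y\cdot\div F)$.
\item[(R3)] If $U_1,\dots,U_k$ have finitely many common zeros on $Y$, then
$\Res(Y)(U_0,\dots,U_k)=\mu\prod_\xi U_0(\xi)$. Here $\mu\neq0$ does not
depend on $U_0$, and $\xi$ runs over representatives of these zeros, counted
with multiplicity.
\end{enumerate}
The zero cycle has resultant $1$, and $Y\cdot\div F=0$ when $k=0$. By (R3),
the resultant depends only on the restrictions of its arguments to $Y$, and
it is unchanged when a multiple of one argument is added to another.

\begin{lemma}\label{ops}\leavevmode
\begin{enumerate}
\item Up to sign, $\Res(Y)$ is multiplicative in each argument.
\item For $F\in\Z[X]$ as in {\rm(R2)}, there is an integer $\lambda(Y,F)\ge1$
such that, for all $e_1,\dots,e_k$,
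\[
\Res(Y)(F,\cdot)=\pm\lambda(Y,F)^{e_1\cdots e_k}\Res(Y\cdot\div F).
\]
\item Fix $i$, and give the coefficient of $X^a$ in each $U_j$ the weight
$a_i$. Then $\Res(Y)$ has weighted degree at most $e_0\cdots e_k\deg(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $Y$ is irreducible.

(1) Let $\mu_e$ be the factor in (R3) for general $U_1,\dots,U_k$ and
$\deg(U_0)=e$. The ratio $\mu_{e+e'}/(\mu_e\mu_{e'})$ lies in
$\Q(U_1,\dots,U_k)$ and does not depend on the representatives $\xi$. Extend
the valuation of a prime element of $\Z[U_1,\dots,U_k]$ to the algebraic
closure, and take the $\xi$ primitive for it. By Gauss' lemma and (R1), every
$\mu_e$ has valuation $0$. So the ratio is $\pm1$.

(2) For linear forms, use (R2) and primitivity. In general, substitute powers
of linear forms and apply (1).

(3) We may suppose $Y\not\subset\{X_i=0\}$. Fix complex forms such that
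$X_i,U_1,\dots,U_k$ have no common zero on $Y$, and replace $X_i$ by
$\theta X_i$ in each $U_j$. In (R3), with $\xi_i=1$, the factor $\mu$ does
not depend on $\theta$, and $|\xi|=O(\theta)$ as $\theta\to\infty$. So each
of the $e_1\cdots e_k\deg(Y)$ other factors is $O(\theta^{e_0})$.
\end{proof}

\subsection{The size of the resultant}
For $R=\Res(Y)$ we set
\[
\HH(R)=\exp(e_0\cdots e_k\,\wh(Y)),\qquad\wt R=R/\HH(R),
\]
and we extend this notation multiplicatively to products of resultants. Since
$\wh(Y)\ge0$, we have $\HH(R)\ge1$. The next statement is a form of the
arithmetic B\'ezout theorem; compare with \cite{BGS94,Som04} and
\cite[Thm.~2.58]{DKS13}.

\begin{proposition}\label{had}\leavevmode
\begin{enumerate}
\item $(n+1)^{-\deg(R)}\le\sup_{\|U_j\|\le1}|\wt R(U_0,\dots,U_k)|\le1$.
\item $\log\lambda(Y,F)+\wh(Y\cdot\div F)\le\deg(F)\wh(Y)+\deg(Y)\log\|F\|$.
\end{enumerate}
\end{proposition}

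\begin{proof}
Let $S(e_0,\dots,e_k)=(e_0\cdots e_k)^{-1}\log\sup_{\|U_j\|\le1}|R|$. When
all degrees equal $m$, $R$ is the Chow form of the $m$-th Veronese image of
$Y$. This image has degree $m^k\deg(Y)$ and canonical height $m^{k+1}\wh(Y)$
\cite[Prop.~2.55]{DKS13}. For a $k$-cycle $Z$ of $\P^b$, the canonical height
and the logarithm of the sup-norm of the Chow form differ by
$O((k+1)\deg(Z)\log(b+1))$ \cite[Lem.~2.30, (2.34), Prop.~2.39(5)]{DKS13}.
Hence $S(m,\dots,m)\to\wh(Y)$.

Normalize $|\xi|=1$ in (R3). By Lemma~\ref{ops}(1), $|\mu|^{1/e_0}$ does not
depend on $e_0$. For $\|U_0\|\le1$ we have $|U_0(\xi)|\le1$. On the other
hand, the mean of $\log|U_0(\xi)|$ over the forms
$(n+1)^{-1}\sum_l\omega_lX_l^{e_0}$ with $|\omega_l|=1$ is at least
$-\log(n+1)$. Therefore
\[
-\frac{\deg(Y)\log(n+1)}{e_0}\le S(e_0,e_1,\dots)-S(m,e_1,\dots)
\le\frac{\deg(Y)\log(n+1)}{m}.
\]
Applying this to each argument and letting $m\to\infty$ gives (1). For (2),
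apply (1) to both sides of Lemma~\ref{ops}(2) with $e_1=\dots=e_k=m$, and
let $m\to\infty$.
\end{proof}

\section{B\'ezout identities from leading terms}

\subsection{Successive intersections}
We keep the notation of the introduction and set $\delta=\deg(V)$. For
$j>r+1$ we replace $d_j$ by $d_{r+1}$, which does not change $\cB$. Let $F_j$
be the homogenization of $f_j$ in degree $d_j$, and put
\[
D_k=d_{k+1}\cdots d_{r+1},\qquad N_k=d_1\cdots d_k\,\delta .
\]
Let $\cF_k$ be the list of the forms $X_l^{d_k-d_j}F_j$ with $k\le j\le s$
and $0\le l\le n$, ordered by increasing $j$. It is empty if $k>s$.

Start with $Z_0=\ov V$. For $k=1,\dots,r+1$, write $Z_{k-1}=Y_k+W_k$, where
$W_k$ collects the components on which all of $\cF_k$ vanishes. Let $Y$ run
over the components of $Y_k$, repeated according to their multiplicity, and
let $F_Y$ be the first member of $\cF_k$ not vanishing on $Y$. Define
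\begin{gather*}
Z_k=\sum_YY\cdot\div F_Y,\qquad\lambda_k=\prod_Y\lambda(Y,F_Y),\qquad
\pi_k=\prod_Y\|F_Y\|^{\deg(Y)},\\
\nu_k=\lambda_k\pi_k^{-1}\exp\big(\wh(Z_k)-d_k\wh(Y_k)\big).
\end{gather*}
Proposition~\ref{had}(2) says that $\nu_k\le1$.

For $0\le t\le r+1$, take general forms $U_k$, of degree $d_k$ for $k\le t$
and linear for $k>t$, and set
\[
\alpha_t=\prod_{k\le t}\lambda_k^{D_k/D_t},\qquad
C_t=\Res(Z_t)(U_{t+1},\dots,U_{r+1})\prod_{k\le t}\Res(W_k)(U_k,\dots,U_{r+1}).
\]
As $\wh(Z_{k-1})=\wh(Y_k)+\wh(W_k)$, a telescoping product gives
\begin{equation}\label{Bt}
B_t:=\exp(D\,\wh(V)/D_t)\prod_{k\le t}\pi_k^{D_k/D_t}
=\alpha_t\HH(C_t)\prod_{k\le t}\nu_k^{-D_k/D_t}.
\end{equation}

\begin{lemma}\label{tree}
The cycles $W_k$ lie in $\{X_0=0\}$, and $\log B_t\le\cB/D_t$.
\end{lemma}

\begin{proof}
Let $k\le s$. Either $F_k$ vanishes on $Y$ or $F_Y=F_k$, so by induction
$F_1,\dots,F_k$ vanish on $Z_k$. Hence all the $F_j$ vanish on every $W_k$,
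which proves the first claim.

Fix $j$. Let $\delta_k$ be the degree of the part of $Z_k$ on which $F_j$
does not vanish, and $\delta_{kj}$ that of the part of $Y_k$ where $F_Y$ is
built from $F_j$. Then $\delta_k\le d_k\delta_{k-1}-d_j\delta_{kj}$.
Multiplying by $D_k$ and summing shows that
$t_j:=(D\delta)^{-1}\sum_kD_k\delta_{kj}\le1/d_j$. Also
$\sum_jt_j\le\sigma$, because $\deg(Y_k)\le N_{k-1}$. So
$\log B_{r+1}\le\cB$. Finally $B_t^{D_t}\le B_{r+1}$, since $\pi_k\ge1$.
\end{proof}

For a point $x$ in the chart $x_i=1$ and a form $U$, we write
$U^x=U-U(x)X_i^{\deg(U)}$. This form vanishes at $x$. In this section $i=0$.

\begin{proposition}\label{cert}
For each $t$ there are $\Gamma_1,\dots,\Gamma_s,\Psi\in\Z[U,x]$ with
\[
\alpha_tC_t(U^x)=\Gamma_1f_1+\dots+\Gamma_sf_s+\Psi,
\]
where $\Psi$ vanishes for $x\in V$ and
$\deg_x(\Gamma_j)+d_j,\ \deg_x(\Psi)\le N_t$. For $|x|\le1$ and
$\|U_k\|\le u$,
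\[
|\Gamma_j|\,\|f_j\|,\ |\Psi|\le2B_t\,(2s(n+1)+2u)^{N_t\sum_k1/\deg(U_k)}.
\]
\end{proposition}

\begin{proof}
Put $Q_k=\sum_{F\in\cF_k}v_FF$ for $k\le t$, and $Q_k=0$ for $k>t$. Order the
monomials in $v$ lexicographically, following $\cF_1,\cF_2,\dots$. For a
component $Y$ of $Y_k$, the polynomial $\Res(Y)(Q_k+U_k,U_{k+1},\dots)$ does
not involve the variables preceding $v_{F_Y}$. So its leading term is
\[
\pm\big(\lambda(Y,F_Y)\,v_{F_Y}^{\deg(Y)}\big)^{D_k/D_t}
\Res(Y\cdot\div F_Y)(U_{k+1},\dots).
\]
All the $Q_l$ vanish on $W_k$. By induction, the leading term of
$\Res(\ov V)(Q+U)$ is $\pm\alpha_tC_t(U)\,\mathfrak m$, where $\mathfrak m$
is the product of these powers of the $v_{F_Y}$.

Let $q_k(x,y)$ be obtained from $Q_k(x)$ by replacing each $f_j(x)$ with a
variable $y_j$. Let $\pm E(y)$ be the coefficient of $\mathfrak m$ in the
resultant of $\ov V$ at the forms $Q_k-q_kX_0^{\deg(U_k)}+U_k^x$, the sign
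being such that $E(0)=\alpha_tC_t(U^x)$. For $y=f(x)$ these forms vanish at
$x$, so $\Psi=E(f(x))$ vanishes on $V$. Define $\Gamma_j$ as the value at
$y=f(x)$ of
\[
\big(E(y_1,\dots,y_{j-1},0,\dots,0)-E(y_1,\dots,y_j,0,\dots,0)\big)/y_j .
\]
By Lemma~\ref{ops}(3), $E$ has degree at most $N_t$ in $(x,y)$ when $y_j$ has
weight $d_j$. For $|v_F|=1/\|F\|$ and $|y_j|\le\|f_j\|$, each form has norm
at most $2s(n+1)+2u$. Proposition~\ref{had}(1) and Cauchy's inequality in $v$
then bound $|E|$ by half the stated quantity. The bound for $\Gamma_j$
follows from the maximum principle in $y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Take $t=r+1$ and $U_k=\sum_{l=1}^nw_{kl}X_l^{d_k}$. By Lemma~\ref{tree},
$C_t(U^x)=C_t(U)$. Its lexicographic leading coefficient $b$ in the variables
$w$ is computed as above, by cutting each component of $W_k$ with the first
power of a coordinate that does not vanish on it, and iterating. So $b\ne0$,
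and Proposition~\ref{had}(2) gives $|b|\le\HH(C_t)$. Take the coefficient of
the same monomial in Proposition~\ref{cert}, with $u=n$. The resulting
identity has $\alpha=b\,\alpha_t$, and $|\alpha|\le B_t\le\exp(\cB)$ by
\eqref{Bt}. Cauchy's inequality in $w$ bounds $\|g_i\|$.
\end{proof}

\subsection{Lower bounds}

\begin{example}\label{exdeg}
Following Masser and Philippon, take
$V=\{x_rx_{r+1}^{\delta-1}=1\}\subset\A^{r+1}$, $f_1=f_{r+1}=x_1^d$, and
$f_k=x_{k-1}x_{r+1}^{d-1}-x_k^d$ for $2\le k\le r$. On the curve
$x_{r+1}=1/u$, $x_k=u^{d^{r-k}\delta-1}$, a B\'ezout identity reads
$\alpha=(g_1+g_{r+1})u^{N-d}$. Hence $\max_i\deg(g_i)\ge N-d$.
\end{example}

\begin{example}\label{exerr}
Let $V=\{x_2(x_1-1)=1\}$, $s=1$ and $f_1=x_2^d$, so that $N=2d$. The height
$\wh(V)$ is the Mahler measure of the equation \cite[Prop.~2.39(7)]{DKS13},
whence $\cB\le\frac d2\log3$. Evaluation at $(-1,-1/2)$ gives
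$\|g_1\|\ge2^d$. So $\log\|g_1\|\ge\cB+N/14$.
\end{example}

The next argument is an elementary case of the sieve of Ekedahl and Poonen,
see \cite{Poo03}.

\begin{proposition}\label{sharp}
Let $V=\A^n$, $s=n+1$ and $\varepsilon>0$. For any degrees $d_j$, there are
systems of arbitrarily large height for which every B\'ezout identity has
$\h(\alpha)\ge\cB-\varepsilon$.
\end{proposition}

\begin{proof}
Let $R=\Res(\P^n)$, and let $R_0,\dots,R_n$ be its derivatives with respect
to the coefficients of $1,x_1,\dots,x_n$ in $f_{n+1}$. By (R3), at a general
point of $\{R=0\}$ the common zero is $(R_0:\dots:R_n)$. So $R$ divides every
$F_j(R_0,\dots,R_n)$. If the integers $R(f)$ and $R_0(f)$ are coprime, the
$f_j$ thus have a common zero modulo $R(f)$, and $R(f)$ divides $\alpha$.

Take $f=q\cdot(x_1^{d_1},\dots,x_n^{d_n},1)+f'$ with $q\in\Z$. Then
$\pm R(f)$ is monic of degree $E=\sigma D$ in $q$. Since $R$ is irreducible,
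we can choose $f'$ of degrees $d_j$, with coefficients divisible by $E!$,
such that $R(f)$ and $R_0(f)$ are coprime in $\Q[q]$. Only finitely many
primes $p$ can then divide both values. For each of them some class of $q$
gives $R(f)\not\equiv0\pmod p$: this is automatic if $p>E$, and $q\equiv1$
works otherwise. Along an arithmetic progression of values of $q$ we obtain
$\h(\alpha)\ge\log|R(f)|=E\log q+o(1)=\cB+o(1)$.
\end{proof}

\section{Local B\'ezout identities}

For $d_{r+1}\le2$, Theorem~\ref{main} follows from Theorem~\ref{explicit}.
From now on we assume $r\ge1$ and $d:=d_{r+1}\ge3$.

Let $\Lambda=(2nsN)^n$, and let $c$ denote effective absolute constants. We
call a number \emph{moderate} if it lies between $\Lambda^{-c}$ and
$\Lambda^c$, and we write $A\ll B$ for $A\le\Lambda^{cnN}B$. The resultants
below have degree at most $N$ in each argument, and each argument has at most
$\Lambda$ coefficients. So their number of monomials is $\ll1$, and so is the
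effect of rescaling the arguments by moderate factors.

\subsection{Equations of small degree}
Set $\eta=\max_j\log\|f_j\|$. The definition of $\cB$ gives
$D\,\wh(V)+d\eta\le\cB$. Hence
\begin{equation}\label{room}
D\,\wh(V),\ \ \cB/d,\ \ \eta\ \le\ \cB-\eta .
\end{equation}
A \emph{small equation} is a form in $\Z[X]$ of degree at most $5N$ and norm
at most $\Lambda^{c_0nN}\exp(\cB-\eta)$ which vanishes on $\ov V$. Here $c_0$
is a sufficiently large absolute constant. For $t\le r$, the coefficients of
$\Psi$ with respect to $U$ in Proposition~\ref{cert} homogenize to small
equations, by \eqref{room}.

We need a second supply of them. Work in a chart $x_i=1$, with general forms
$U_1,\dots,U_{r+1},L,M$ of degrees $d_1,\dots,d_{r+1},1,d-1$. Put
\[
b_k=d_k-d+1,\qquad y_k=U_k(x)/M(x),\qquad U_k^*=U_k-y_kMX_i^{b_k},
\]
so that $U_k^*$ vanishes at $x$, and expand
\begin{equation}\label{Rj}
\Res(\ov V)(U_1^*,\dots,U_r^*,\ ML^x+\theta U_{r+1}^*)=\sum_jR_j\theta^j .
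\end{equation}

\begin{lemma}\label{small}
Let $j\le\delta$ and $m=N/d_r+2\delta$. Then $M(x)^mR_j$ lies in
$\Z[U,L,M,x]$, has degree less than $5N$ in $x$, and has norm
$\ll\exp(D\,\wh(V))$. Its coefficients with respect to $U,L,M$, homogenized
in degree $5N$, are small equations.
\end{lemma}

\begin{proof}
Regard $R_j$ as a polynomial in $L(x)$, $y_{r+1}$ and $y=(y_1,\dots,y_r)$.
Its degree is at most $N$ in $L(x)$ and at most $j$ in $y_{r+1}$. To bound
its growth in $y$, fix the other data with
$\rho:=\Res(\ov V)(U_1,\dots,U_r,M)\ne0$. For linear $\ell$, write
$\Res(\ov V)(U_1^*,\dots,U_r^*,\ell)=\mu\prod_\xi\ell(\xi)$ with $|\xi|=1$.
By Lemma~\ref{ops}(1), the polynomial \eqref{Rj} equals
\[
\pm\rho\,\mu\prod_\xi\big(L^x(\xi)+\theta\,U_{r+1}^*(\xi)/M(\xi)\big).
\]
Since $\rho\ne0$ and $|U_k(\xi)|\le|y|\,|M(\xi)|$ for $k\le r$, we have
$1/M(\xi)=O(1+|y|)$.

Next, $|\mu|$ is at most the sup-norm of
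$\ell\mapsto\Res(\ov V)(U_1^*,\dots,U_r^*,\ell)$, as one sees from the Mahler
measure. This resultant has total degree at most $N/d_r$ in $y$, because
subtracting $(y_k/y_r)X_i^{d_k-d_r}U_r^*$ from $U_k^*$ makes the first $r-1$
arguments invariant under scaling of $y$. By Lemma~\ref{ops}(3), it has degree
at most $N$ when $y_k$ has weight $b_k$. So $R_j$ has total degree at most
$N/d_r+j$ and weighted degree at most $N+jb_1$ in $y$. Thus $M(x)^mR_j$ is a
polynomial, of degree in $x$ at most
\[
m(d-1)+(N+\delta b_1)+\delta+N<3N+\delta(d+d_1)\le5N .
\]
The norm bound follows from Proposition~\ref{had}(1). Finally, \eqref{Rj}
vanishes for $x\in\ov V$, and the homogenizations are divisible by $X_i$.
\end{proof}

\subsection{Local factors of resultants}
We choose parameters by means of two elementary facts.
\begin{enumerate}
\item[(Z1)] If a polynomial $\Delta\ne0$ of degree at most $E$ attains
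$\|\Delta\|$ at a point $z$ of the unit polydisc, then it has no zero at
distance less than $1/(3E)$ from $z$.
\item[(Z2)] If a polynomial $P$ has no zero at distance less than $\tau$ from
$z$, for some norm, then $|P(z')|\le(1+\|z'-z\|/\tau)^{\deg(P)}|P(z)|$ for all
$z'$.
\end{enumerate}
The first is Schwarz's lemma, since $|\Delta|\le3\|\Delta\|$ within distance
$1/E$ of $z$. The second follows by factoring $P$ on a line. By (Z2) and
Proposition~\ref{had}(1), a normalized resultant has modulus $\gg1$ at any
point of moderate norm that is the center of a zero-free ball of moderate
radius.

Fix $x^0\in\C^{n+1}$ with $x^0_i=|x^0|=1$.

\begin{lemma}\label{split}
Let $Y$ be an effective cycle of dimension $k$, and let
$d\le e_0,\dots,e_k\le d_1$ satisfy $e_0\cdots e_k\deg(Y)\le dN$. There are a
moderate $\tau$ and forms $L_j,M_j$ $(0\le j\le k)$ and $G$, of degrees $1$,
$e_j-1$ and $e_0$ and of norm at most $2n$, with $L_j(x^0)=0$ and
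$|M_j(x^0)|\ge\tau$, having the following properties. On the ball of tuples
$U'=(U_1,\dots,U_k)$ with $\|U_j-L_jM_j\|\le\tau^2/2$, the zeros of $U'$ on
$Y$ are finite in number and fall into an inner and an outer group, so that
\[
\Res(Y)(U_0,U')=\Res(Y)(G,U')\,I(U_0)\,O(U_0),
\]
where $I$ and $O$ are the products of $U_0(\xi)/G(\xi)$ over the two groups.
Moreover:
\begin{enumerate}
\item For each component of $Y$, the corresponding factors of $I$ and $O$ are
holomorphic in $U'$, and the number of inner points is its degree.
\item $|I|,|O|\ll1$ for $\|U_0\|\le\Lambda^c$, and $|O|\gg1$ for
$\|U_0-L_0M_0\|\le\tau^2/2$. Also $1\ll|\nRes(Y)(G,U')|\ll1$.
\item If $U_j=L_j'M_j$ with $L'_j$ linear and $\|L_j'-L_j\|\le\tau^2/(4n)$,
then $I(U_0)=\Res(Y)(U_0,L')/\Res(Y)(G,L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $2k+3$ forms
\[
L_j=\sum_{l\ne i}a_{jl}(X_l-x_l^0X_i),\qquad M_j=\sum_lb_{jl}X_l^{e_j-1},
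\qquad G=\sum_lc_lX_l^{e_0}.
\]
Call a set of $k+1$ of them \emph{mixed} if it is not $\{L_0,\dots,L_k\}$.
For general parameters a mixed set has no common zero on $Y$. Indeed, the
$M_j$ and $G$ move without base points, and the only base point of the $L_j$
is $x^0$. Apply (Z1) to the product of $G(x^0)$, the $M_j(x^0)$, and the
resultants of $Y$ at all mixed sets. We get parameters at the center of a
zero-free polydisc of moderate radius $\tau_0$. In particular
$|G(x^0)|,|M_j(x^0)|\ge\tau_0$.

Set $\tau=\tau_0^2/(8(n+1)d_1)$. We claim that no mixed set has all its values
of modulus at most $\tau$ at a point $\xi$ of $Y$ with $|\xi|=1$. Otherwise
$G$ or some $M_j$ is that small at $\xi$, which forces
$\max_l|\xi_l-x_l^0\xi_i|\ge\tau_0/(4(n+1)d_1)$. Changing one parameter of
each form in the set by less than $\tau_0$ then makes them all vanish at
$\xi$, a contradiction.

Let $\xi$ be a zero of $U'$ on $Y$ with $|\xi|=1$. For each $j\ge1$, one of
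$|L_j(\xi)|$, $|M_j(\xi)|$ is less than $\tau$. By the claim the other one
exceeds $\tau$, and so do $|G(\xi)|$ and $|M_0(\xi)|$. Since $G$ vanishes at
no such $\xi$, there are finitely many of them. Call $\xi$ inner if
$|L_j(\xi)|<\tau$ for all $j\ge1$. At outer points the claim gives
$|L_0(\xi)|>\tau$. The type of a point is locally constant as $U'$ moves. So
each group is a finite analytic cover of the ball, and its norms are
holomorphic. For $U_j=L_j'M_j$ the inner points are the zeros of $L'$. This
proves (1) and (3). The bounds on $G$ and $L_0M_0$, together with (Z2), give
(2).
\end{proof}

\subsection{Local estimates}
Let $\Omega$ be a polydisc in the chart $x_i=1$, centered at $x^0$, of
sufficiently small moderate radius independent of $x^0$. For a holomorphic
function $\beta$ on $\Omega$, define its \emph{cost} as
\[
[\beta]=\inf\sum_\psi\|\psi\|\sup_\Omega|A_\psi| .
\]
The infimum is over the finite representations
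$\beta=\sum_\psi A_\psi\psi(x)$, where $A_\psi$ is holomorphic and each
$\psi$ is an $F_j$ or a $\C$-linear combination of small equations of the
same degree. The cost is subadditive, and $[A\beta]\le\sup|A|\cdot[\beta]$.

A coefficient of a polynomial is an average of finitely many of its values on
a torus, twisted by a character. So Cauchy's inequality holds for costs. In
particular, if $P$ is homogeneous of degree $E$ in $U$, then for any $U^0$
\begin{equation}\label{cauchy}
[P(U)]\le\varepsilon^{-E}\sup_{|\theta|=\varepsilon}[P(U^0+\theta U)].
\end{equation}

A form is \emph{admissible} if it depends holomorphically on $x\in\Omega$ and
vanishes at $x$. With $\deg(U_l)=d_l$ for all $l$, put
\[
P_k=\Res(Z_k)(U_{k+1},\dots,U_{r+1})\prod_{l\le k}\Res(W_l)(U_l,\dots,U_{r+1}).
\]
Let $\kappa_k$ be the supremum of $\max\{1,[\wt P_k(U)]\}$ over the admissible
forms of norm at most $1$.

\begin{lemma}\label{start}
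$\kappa_0\ll1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{split} to $\ov V$, with $U_{r+1}$ in the role of $U_0$, and
take $L=L_0$, $M=M_0$ in \eqref{Rj}. Let $U_1,\dots,U_r$ be constant forms
within a small moderate distance of the $L_kM_k$, and let $U_{r+1}$ be
constant of norm at most $1$. For $x\in\Omega$ the tuple
$(U_1^*,\dots,U_r^*)$ lies in the ball of the lemma. As $I$ is homogeneous of
degree $\delta$, the coefficient of $\theta^\delta$ in
$I(ML^x+\theta U^*_{r+1})$ is $I(U^*_{r+1})$. Therefore
\begin{equation}\label{key}
P_0(U^*)=\sum_{j=0}^\delta A_{\delta-j}R_j,\qquad\text{where}\quad
\sum_{j\ge0}A_j\theta^j=\frac{O(U_{r+1}^*)}{O(ML^x+\theta U_{r+1}^*)} .
\end{equation}
We have $|A_j|\ll1$ for $j\le\delta$, and $|M(x)|\ge\tau/2$. So
Lemma~\ref{small} gives $[\wt P_0(U^*)]\ll1$. By Cauchy's inequality, every
coefficient of the polynomial $U\mapsto\wt P_0(U^*)$ has cost $\ll1$. Now
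substitute admissible forms, for which $U^*=U$.
\end{proof}

The leading term of \S2 would bound $\kappa_k/\kappa_{k-1}$ by about
$\nu_k^{-D_k}$. The next lemma saves almost half of this exponent. The saving
will pay for the reduction of degrees in \S4.

\begin{lemma}\label{step}
$\kappa_k\ll\nu_k^{-(D_k+1)/2}\kappa_{k-1}$ for $1\le k\le r+1$.
\end{lemma}

\begin{proof}
Write $P_{k-1}=\Res(Y_k)\cdot W$, so that $P_k=\Res(Z_k)\cdot W$. Apply
Lemma~\ref{split} to $Y_k$, with $U_k$ in the role of $U_0$ and
$U'=(U_{k+1},\dots,U_{r+1})$. We renumber its forms $L_j,M_j$ by
$j=k,\dots,r+1$. Take admissible forms, with $U'$ within a small moderate
distance of $(L_j^xM_j)_{j>k}$.

If $U_k$ is close to $L_k^xM_k$ as well, then
$[I(U_k)\wt W]\ll\kappa_{k-1}$ by Lemma~\ref{split}(2). By \eqref{cauchy},
this bound extends to every admissible $U_k$ of norm at most $\Lambda^c$. Let
$Q=\sum_{F\in\cF_k}v_FF/\|F\|$ with $|v_F|=1$. The values of $I\wt W$ at
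$Q^x+U_k$ and at $Q+U_k$ differ by $Q(x)$ times a function of modulus
$\ll1$, and $[Q(x)]\ll1$. Adding $Q$ to $U_k$ does not change $W$. Hence
$[I(Q+U_k)\wt W]\ll\kappa_{k-1}$. Taking the leading coefficient in $v$, as
in Proposition~\ref{cert}, we get
\begin{equation}\label{Istar}
[I^*\wt W]\ll\kappa_{k-1},\qquad I^*:=\prod_YI_Y(F_Y/\|F_Y\|),
\end{equation}
where $I_Y$ is the factor of $I$ belonging to the component $Y$.

Define $O^*$ in the same way. Both $I^*$ and $O^*$ are holomorphic functions
of $U'$ of modulus $\ll1$. Lemma~\ref{ops}(2) and Lemma~\ref{split}(3) give
\begin{align}
\nRes(Y_k)(G,U')\,I^*O^*&=\pm\nu_k^{D_k}\nRes(Z_k)(U'),\label{IO}\\
\nRes(Y_k)(G,L')\,I^*\big((L_j'M_j)_j\big)&=\pm\nu_k\nRes(Z_k)(L').\label{IL}
\end{align}
By \eqref{IO}, $|I^*O^*|\ll\nu_k^{D_k}$ on the ball. By
Proposition~\ref{had}(1) and Cauchy's inequality, $|\nRes(Z_k)(L')|\gg1$
somewhere in any ball of moderate radius around $(L_j)_{j>k}$. So \eqref{IL}
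provides a point $U^0$, within $\tau^2/20$ of the center of the ball, with
$|I^*(U^0)|\gg\nu_k$.

Let $U'$ also be within $\tau^2/20$ of the center, and consider the disc
$U^0+\theta(U'-U^0)$, $|\theta|\le3$. The mean of $\log|I^*|$ on its boundary
is at least $\log|I^*(U^0)|$. So for some $K_0\ll1$, the subharmonic function
$\log|O^*/K_0|$ is non-positive and has boundary mean at most
$(D_k-1)\log\nu_k$. The Poisson kernel at $\theta=1$ is at least $1/2$, whence
\[
|O^*(U')|\ll\nu_k^{(D_k-1)/2}.
\]
With \eqref{Istar} and \eqref{IO}, this gives
$[\wt P_k(U)]\ll\nu_k^{-(D_k+1)/2}\kappa_{k-1}$. The restriction on $U'$ is
removed by \eqref{cauchy}. When $k=r+1$ there is no $U'$, and simply $O^*=1$.
\end{proof}

\begin{proposition}\label{local}
$[x_0^N]\le\kappa:=\Lambda^{cn^2N}\prod_{k=1}^{r+1}\nu_k^{-(D_k+1)/2}$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_r,M,\ell$ be forms of degrees $d_1,\dots,d_r,d-1,1$, chosen
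by applying (Z1) to $M(x^0)\ell(x^0)P_{r+1}(U_1,\dots,U_r,M\ell)$. By
Lemma~\ref{ops}(1) and (Z2), $|\wt P_{r+1}(U_1,\dots,U_r,M\ell)|\gg1$, and
$|M|$, $|\ell|$ are moderate on $\Omega$. Evaluate $P_{r+1}$ at the
admissible forms
\[
U_k-\frac{U_k(x)}{M(x)\ell(x)}M\ell X_i^{d_k-d}\quad(k\le r),\qquad
M\cdot\Big(X_0-\frac{x_0}{\ell(x)}\,\ell\Big).
\]
Since the $W_k$ lie in $\{X_0=0\}$, the value is
$(-x_0/\ell(x))^\mu P_{r+1}(U_1,\dots,U_r,M\ell)$, where $\mu\le N$ is the
degree of $P_{r+1}$ in its last argument. So $[x_0^N]\ll\kappa_{r+1}$, and
Lemmas~\ref{start} and~\ref{step} conclude the proof.
\end{proof}

\section{Arithmetic Nullstellens\"atze of small degree}

Put $\alpha=\alpha_{r+1}=\prod_k\lambda_k^{D_k}$ and $K=7N+n\delta$. By
\eqref{Bt} and Lemma~\ref{tree},
\begin{equation}\label{alpha}
\alpha\le\alpha\prod_k\nu_k^{-D_k}\le\exp(\cB).
\end{equation}
We are going to solve, at each place of $\Q$, the linear system
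\begin{equation}\label{system}
\alpha=\sum_jg_jf_j+\sum_\psi h_\psi\,\psi(1,x),\qquad
\deg(g_j),\deg(h_\psi)\le K+N,
\end{equation}
where $\psi$ runs over the small equations.

\subsection{A triangular system}
Let $U_1,\dots,U_r$ be constant forms of degrees $d_1,\dots,d_r$, and let
$T_0,\dots,T_n$ be linear coordinates such that
\[
c_t:=C_t(U_1,\dots,U_t,T_0,\dots,T_{r-t})\ne0\qquad(0\le t\le r).
\]
For $l>r-t$ define
\[
\phi_{tl}(z)=\pm c_t^{-1}C_t(U_1,\dots,U_t,\ T_1-z_1T_0,\dots,
T_{r-t}-z_{r-t}T_0,\ T_l-z_lT_0).
\]
Row operations on the linear arguments show that $\phi_{tl}$ has total degree
$N_t$ and, for the right sign, is monic of degree $N_t$ in $z_l$. Let
$\Phi_{tl}=T_0^{N_t}\phi_{tl}(T_1/T_0,\dots,T_n/T_0)$.

Apply Proposition~\ref{cert} to these arguments. Since the $W_k$ lie in
$\{X_0=0\}$, replacing $U_1,\dots,U_t$ by $U_1^x,\dots,U_t^x$ does not affect
$C_t$. The left-hand side has degree at most $N_t$ in $z$, so we may discard
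the terms of higher degree on the right. Now substitute
$z_j=T_j(1,x)/T_0(1,x)$, which makes the linear arguments vanish at $x$, and
multiply by $T_0(1,x)^{N_t}$. We obtain
\begin{equation}\label{Phi}
\alpha_tc_t\,\Phi_{tl}(1,x)=\sum_j\Gamma_j'f_j+\sum_\psi h'_\psi\,\psi(1,x),
\qquad\deg(\Gamma'_j),\deg(h'_\psi)\le2N_t .
\end{equation}

Let $\phi_l=\phi_{tl}$ with $t=\max\{0,r+1-l\}$. It involves only
$z_1,\dots,z_l$, and $\sum_l\deg(\phi_l)\le K-5N$. The system
$\phi_1,\dots,\phi_n$ is a lexicographic Gr\"obner basis, and division by it
does not increase total degrees. We will use the following \emph{reduction}.
Suppose that in the chart $T_0=1$ we have a polynomial congruence
\begin{equation}\label{cong}
X_0^K\equiv\sum_\chi A_\chi\,\chi\pmod{\phi_1,\dots,\phi_n},
\end{equation}
the $\chi$ being forms of degree at most $5N$. Replace each $A_\chi$ by its
remainder, and then divide the difference of the two sides, which has degree
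at most $K$. After homogenizing, this writes $X_0^K$ as a combination of the
$\chi$ and the $\Phi_{tl}$ in which all terms have degree $K$.

\subsection{The Archimedean place}

\begin{proposition}\label{arch}
The system \eqref{system} has a real solution with
$\|g_j\|\,\|f_j\|\le\Lambda^{cn^2N}\exp(\cB)$.
\end{proposition}

\begin{proof}
Write $T_l=X_l+(2n+2)^{-1}\sum_ju_{lj}X_j$, and choose $u$ and the $U_k$ by
applying (Z1) to $\prod_tc_t$. Then $|X|/2\le|T|\le2|X|$ and
$|c_t|\gg\HH(C_t)$. Moreover, $c_t$ stays non-zero when the $T_l$ are
perturbed by less than $\tau=(2nN)^{-c}$.

A zero $z$ of $\phi_{tl}$ comes from a point $\xi$, on $Z_t$ or on some
$W_k\cap\{U_k=\dots=U_t=0\}$, at which the linear arguments vanish. The
preceding property gives $\max_{j\le r-t}|T_j(\xi)|\ge\tau|\xi|$, so
\[
|z_l|\le(2/\tau)\max\{1,|z_1|,\dots,|z_{r-t}|\}.
\]
Consider the weighted $\ell^1$-norm in which $z_l$ has norm
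$(6(n+1)N/\tau)^l$. By this bound on the roots, $\phi_{tl}-z_l^{N_t}$ has at
most half the norm of $z_l^{N_t}$. So in degree at most $cnN$, division by
such polynomials increases sup-norms by a factor $\ll1$.

We glue the identities of Proposition~\ref{local} by means of the univariate
polynomials $\gamma_l=\phi_{rl}(z_l)$ of degree $N$. Let $\Omega_l\subset\C$
be the union of the closed discs of radius $\varepsilon$ around the roots of
$\gamma_l$. Its connected components have diameter at most $2N\varepsilon$,
and $|\gamma_l|\ge\varepsilon^N$ on its boundary. For a small moderate
$\varepsilon$, each of the at most $N^n$ components of $\prod_l\Omega_l$,
seen in the chart $T_0=1$, lies in one of the polydiscs $\Omega$ of \S3. So
near $\prod_l\Omega_l$ we have $X_0^K=\sum_\psi A_\psi\psi$, with $\psi$ as
in the definition of the cost, $A_\psi$ holomorphic, and
$\sum_\psi\|\psi\|\sup|A_\psi|\ll\kappa$. Replace $A_\psi$ by its Hermite
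interpolant
\[
\ov A_\psi(z)=\frac1{(2\pi i)^n}\int_{\prod_l\partial\Omega_l}A_\psi(\zeta)
\prod_{l=1}^n\frac{\gamma_l(\zeta_l)-\gamma_l(z_l)}
{(\zeta_l-z_l)\gamma_l(\zeta_l)}\,d\zeta .
\]
This polynomial has degree at most $nN$ and norm $\ll\sup|A_\psi|$. It is
congruent to $A_\psi$ modulo $\gamma_1,\dots,\gamma_n$ at each common zero of
these. Hence $X_0^K-\sum_\psi\ov A_\psi\psi$ lies in the ideal
$(\gamma_1,\dots,\gamma_n)$, and division gives cofactors of norm
$\ll\kappa$.

We now have a relation \eqref{cong}, with the $\Phi_{rl}$ among the $\chi$.
Perform the reduction, set $X_0=1$ and insert \eqref{Phi}. By
Proposition~\ref{cert} and \eqref{Bt}, this last step costs a factor
\[
\ll\max_{t\le r}\frac{B_t}{\alpha_t\HH(C_t)}\le\prod_{k\le r}\nu_k^{-D_k/d}.
\]
For $k\le r$ we have $D_k\ge d\ge3$, and so $(D_k+1)/2+D_k/d\le D_k$. Thus
$1$ has a representation as in \eqref{system} with
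$\|g_j\|\,\|f_j\|\le\Lambda^{cn^2N}\prod_k\nu_k^{-D_k}$. Multiply by
$\alpha$, use \eqref{alpha}, and take real parts of the coefficients.
\end{proof}

\subsection{The finite places}
Let $p$ be a prime and $\cO$ the ring of Witt vectors of
$\ov{\mathbb F}_p$.

\begin{proposition}\label{padic}
The system \eqref{system} has a solution with coefficients in $\cO$.
\end{proposition}

\begin{proof}
Let $x^0\in\cO^{n+1}$ with $x^0_i=1$. Let $\mathfrak a$ be the ideal of
$A=\cO[[x-x^0]]$ generated by the $F_j$ and the small equations. We claim
that, for $0\le k\le r+1$,
\begin{equation}\label{claim}
\lambda_1\cdots\lambda_k\,P_k(U^x)\in\mathfrak a[U].
\end{equation}
Equivalently, the value of $\lambda_1\cdots\lambda_kP_k$ at any forms over an
$A$-algebra that vanish at $x$ lies in the extension of $\mathfrak a$.

We first adapt Lemma~\ref{split}. The closure of $Y$ in $\P^n_\cO$ has a
special fiber of dimension $k$. So we can choose $L_j,M_j,G$ over $\cO$, with
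$L_j(x^0)=0$ and $M_j(x^0)$ a unit, such that no mixed set has a common zero
on that fiber. The resultant of a mixed set is then a unit, being a primitive
polynomial without zeros in the corresponding residue polydisc. Let $A'$ be
the ring of power series over $\cO$ in the coefficients of the $U_j-L_jM_j$,
$j\ge1$. The scheme cut out by $U'$ on the closure of $Y$ is finite over the
complete local ring $A'$, hence a disjoint union of local schemes. Call one
of these inner if $L_1,\dots,L_k$ vanish at its closed point, and outer
otherwise. The form $G$ is invertible on all of them, and $L_0M_0$ on the
outer ones. As $A'$ is normal, the polynomials $I$ and $O$ have coefficients
in $A'$. Both $\Res(Y)(G,U')$ and $O(L_0M_0)$ are units. The count of inner
points and part (3) of the lemma follow by specializing to $U_j=L_j'M_j$.

Now \eqref{key} holds over the power series ring over $A$ in the coefficients
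of $U_{r+1}$ and of the $U_j-L_jM_j$. Taking coefficients and using
Lemma~\ref{small} proves \eqref{claim} for $k=0$.

For the inductive step, follow the proof of Lemma~\ref{step} without the
normalizing factors $\HH$ and $\|F\|$. Use the arguments $L_j^xM_j+U_j^x$,
with formal variables as the coefficients of $U_j$, and replace
\eqref{cauchy} by extraction of the homogeneous part of top degree. In place
of \eqref{Istar}, we find that $\lambda_1\cdots\lambda_{k-1}I^*W$ has all its
coefficients in $\mathfrak a$. The identities \eqref{IO} and \eqref{IL} hold
with $\lambda_k$ in place of $\nu_k$. Since $\Res(Z_k)$ is primitive,
\eqref{IL} shows that the prime element $p$ of $A'$ divides $I^*$ at most as
often as it divides $\lambda_k$. By \eqref{IO}, $\lambda_k^{D_k-1}$ divides
$O^*$, and therefore $\lambda_k\Res(Z_k)\in I^*A'$. This proves
\eqref{claim}.

The evaluation in the proof of Proposition~\ref{local} can be made with
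$M(x^0)$, $\ell(x^0)$ and $P_{r+1}(U_1,\dots,U_r,M\ell)$ units, because these
are primitive polynomials in the data. It gives
$\lambda_1\cdots\lambda_{r+1}x_0^N\in\mathfrak a$.

Likewise, choose the $U_k$ and a basis $T$ over $\cO$ with all $c_t$ units.
The algebra $\cO[z]/(\phi_1,\dots,\phi_n)$ is finite over $\cO$, so it is a
product of quotients of rings $A$ as above. Hence
$\lambda_1\cdots\lambda_{r+1}X_0^K$ satisfies a congruence \eqref{cong} over
$\cO$, in which the $\chi$ are the $F_j$ and the small equations. Every
$\alpha_t$ with $t\le r$ divides $\alpha_r$. So the reduction and \eqref{Phi}
solve \eqref{system} with left-hand side
$\lambda_1\cdots\lambda_{r+1}\alpha_r$. This integer divides $\alpha$, since
$1+D_k/d\le D_k$ for $k\le r$.
\end{proof}

\subsection{The Nullstellensatz over $\Z$}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound for $\h(\alpha)$ is \eqref{alpha}. By Proposition~\ref{padic} and
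the theory of elementary divisors, \eqref{system} has an integer solution.

Let $\varphi_1,\dots,\varphi_m$ consist of $f_1,\dots,f_s$ followed by a
maximal linearly independent family of dehomogenized small equations. Then
$m\ll1$, $\deg(\varphi_l)\le5N$ and $\|\varphi_l\|\ll\exp(\cB-\eta)$. The
integer solution and the real one of Proposition~\ref{arch} can be written as
\[
\alpha=\sum_la_l\varphi_l=\sum_la'_l\varphi_l,\qquad
\deg(a_l),\deg(a'_l)\le K+N,
\]
where $a_1,\dots,a_s$ are integral and $a_1',\dots,a_s'$ obey the bound of
that proposition. The antisymmetric matrix $w_{jl}=(a_ja_l'-a_la_j')/\alpha$
satisfies $\sum_lw_{jl}\varphi_l=a_j-a_j'$. Round its coefficients to nearest
integers, keeping it antisymmetric, and call the result $w'$. For $j\le s$ set
\[
g_j=a_j-\sum_lw'_{jl}\varphi_l=a_j'+\sum_l(w_{jl}-w'_{jl})\varphi_l .
\]
The first expression shows that $g_j\in\Z[x]$ and, by antisymmetry, that
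$\alpha=\sum_jg_jf_j$ on $V$. The second shows that
$\|g_j\|\,\|f_j\|\le\Lambda^{cn^2N}\exp(\cB)$. Finally,
$\deg(g_j)\le2(K+N)+5N=21N+2n\delta$.
\end{proof}

\end{document}
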